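\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\trop}{\mathrm{trop}}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\tilde}{\widetilde}

\title{A global tropical Prym--Torelli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

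\begin{document}

\begin{abstract}
The tropical Donagi theorem produces distinct double covers of metric graphs with the same Prym variety. In this article we prove a theorem in the opposite direction: a free double cover of a sufficiently connected metric graph is determined by its tropical Prym variety, for all edge lengths and among all double covers, free or dilated. For trivalent graphs the hypotheses are that the graph is cyclically 5-edge-connected and that the cover cannot be trivialised by removing three edges. Neither number can be lowered. Finally, we find positive-dimensional fibres of the tropical Prym--Torelli morphism through covers of non-tetragonal graphs, so the literal tropical analogue of Donagi's conjecture is false.
\end{abstract}

\maketitle

\section{Introduction}

Tropical geometry studies piecewise linear counterparts of algebraic varieties, and a recurring question is which classical reconstruction theorems survive the passage. For Jacobians the answer is the tropical Torelli theorem of Caporaso and Viviani \cite{CV}, which implies that a 3-connected metric graph is determined by its Jacobian. This paper proves a theorem of this kind for tropical Prym varieties.

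In algebraic geometry, the Prym map sends an \'etale double cover of a curve of genus $g$ to a principally polarised abelian variety of dimension $g-1$. Friedman and Smith \cite{FS82} and Kanev \cite{Kanev} showed that it is generically injective for $g\geq 7$. Donagi \cite{Donagi} used the tetragonal construction to show that it is never injective, and conjectured that it is injective at covers of curves which are not tetragonal. Verra \cite{Verra} found counterexamples among plane sextics.

Tropical Prym varieties were defined by Jensen and Len \cite{JL}. For dilated covers, R\"ohrle and Zakharov \cite{RZ1} introduced the continuous Prym variety, which is principally polarised and yields a continuous tropical Prym--Torelli morphism \cite{Capobianco}. The known results on the fibres of this morphism produce coincidences between Prym varieties. It is shown in \cite{RZ2} that the Prym variety depends only on a decorated signed matroid, and the description of the remaining non-injectivity is left open there. R\"ohrle and Saillez \cite{RS} proved the tropical Donagi theorem: the three towers related by the tetragonal construction over a tree have isomorphic Prym varieties. To our knowledge, no injectivity theorem was available, even for generic edge lengths.

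The main theorem of this article is such a result, and it needs no genericity. We write $\Prym(\tilde\Gamma/\Gamma)$ for the continuous Prym variety, which for free covers is the usual one. In the statement, ``three'' and ``four'' mean ``at most three'' and ``at most four''.

\begin{theorem}[tropical Prym--Torelli theorem]\label{thm:main}
Let $\pi:\tilde\Gamma\to\Gamma$ be a free double cover of a connected metric graph. Suppose that $\Gamma$ has a model $G$ with all valences at least three, and that the following hold.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item The graph $G$ has no loops or multiple edges, and no three points of $\Gamma$ separate two vertices of $G$ from two other vertices.
\item No four edges of $G$ separate two cycles.
\item The cover $\pi$ is non-trivial over the complement of any three points of $\Gamma$.
\end{enumerate}
Let $\tilde\Gamma'\to\Gamma'$ be any connected double cover, free or dilated, such that $\Gamma'$ has no undilated leaves. Then every isomorphism of principally polarised tropical abelian varieties
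\[ \Prym(\tilde\Gamma'/\Gamma')\cong\Prym(\tilde\Gamma/\Gamma) \]
is induced by a unique isomorphism of double covers.
\end{theorem}

The condition on leaves is harmless, since pruning an undilated leaf does not change the Prym variety. Conditions (T1) and (T2) hold for all 5-connected simple graphs. For trivalent graphs, which index the maximal cones of the moduli space, (T1) follows from the other two conditions. In every genus $g\geq13$ we obtain open maximal cones over which each fibre of the Prym--Torelli morphism is a single point (Corollary~\ref{cor:moduli}).

The proof recovers the edge lengths as the solution of a linear programme. The Prym variety is a lattice with a quadratic form $Q=\sum_e\ell_ex_e^2$, where $x_e$ is an integral linear form attached to the edge $e$. Among all ways of writing $Q$ as a positive combination of squares of integral linear forms, we look for those with the largest sum of coefficients. The answer is governed by the \emph{Friedman--Smith cuts}, the edge cuts both of whose sides have connected preimage. This already gives a converse to the result of \cite{RZ2}.

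\begin{theorem}\label{thm:matroid}
Let $\pi$ and $\pi'$ be connected double covers, free or dilated. Suppose that all Friedman--Smith cuts of $\pi$ have at least five edges and all those of $\pi'$ have at least four. Then an isomorphism of their lattices is an isomorphism of Prym varieties if and only if it matches the non-zero forms $\pm x_e$, together with the total length of the edges that give each form.
\end{theorem}

In Theorem~\ref{thm:main} nothing is assumed about the second cover. We therefore solve the linear programme for every double cover in Section~\ref{sec:mass}, and in Section~\ref{sec:torelli} we show that small Friedman--Smith cuts cannot occur in the second cover.

Several ideas come from earlier work. Our dual certificates generalise the edge-minimising metrics which Alexeev and Brunyate \cite{AB} constructed for Jacobians, also by averaging over smaller graphs. Our gluing lemma is modelled on the treatment of sums of regular matroids by Melo and Viviani \cite{MV}. The cuts are the combinatorial form \cite{Vologodsky} of the degenerations in \cite{FS86}, and the special role of those with two or three edges was found by Casalaina-Martin, Grushevsky, Hulek and Laza \cite{CGHL}. Recognising vertices as non-separating cocircuits is a standard method going back to Tutte; see \cite[Section~5]{BFS} for a setting that includes signed graphs.

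Finally, Sections~\ref{sec:examples} and~\ref{sec:moduli} show that the numbers in (T2) and (T3) are optimal. They also show that gonality cannot replace connectivity in the hypotheses.

\begin{theorem}\label{thm:prism}
For every odd $g\geq9$ there is a free double cover of a trivalent graph of genus $g$ which satisfies \textup{(T1)} and \textup{(T3)}, in which no three edges separate two cycles, and which for every choice of edge lengths lies in a positive-dimensional fibre of the Prym--Torelli morphism. If $g\geq23$ and the lengths are general, then the graph has no harmonic morphism of degree $4$ to a tree, even after attaching trees to it.
\end{theorem}

\section{Preliminaries}

\subsection{Double covers and signed graphs}

We follow \cite[Section~2]{RS} for metric graphs and harmonic morphisms, and our graphs carry no vertex genus. Let $\tilde G\to G$ be a double cover with involution $\iota$. Contracting the dilated edges does not change the Prym variety, so we assume that only vertices are dilated.

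Choose a lift $\tilde v$ of each vertex and an oriented lift $\tilde e$ of each edge. Identify $\gamma\in\ZZ^{E(G)}$ with the chain $\sum\gamma_e(\tilde e-\iota\tilde e)$, and put $x_e(\gamma)=\gamma_e$. If $v$ is undilated, the coefficient of $\tilde v$ in the boundary of this chain is
\[ \partial_v=\sum_{h\text{ at }v}\tau(h)\,x_{e(h)},\qquad \tau(h)=\pm1, \]
where $h$ runs over half-edges. If $v$ is dilated, we define $\partial_v$ by the same formula with arbitrary signs, and only its parity will matter. The graph with its signs and its set of dilated vertices is a \emph{signed graph}, compare \cite{Zaslavsky,RZ2}. Other choices of lifts reverse both signs on an edge or all signs at a vertex, and the latter is called \emph{switching}. Up to these changes, signed graphs are the same as double covers without dilated edges.

An edge is \emph{negative} if its two signs agree and \emph{positive} otherwise. A cycle is negative if it has an odd number of negative edges. A signed graph is \emph{balanced} if it has no dilated vertex and no negative cycle, that is, if the cover is trivial. After switching it is then an ordinary oriented graph. We write $b(G)$ for the number of balanced components.

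A \emph{flow} is a vector $\gamma\in\ZZ^{E(G)}$ such that $\partial_v\gamma$ is zero at undilated vertices and even at dilated ones. The flows form a lattice $L(G)$. We regard the $x_e$ as elements of $L(G)^*=\Hom(L(G),\ZZ)$ and call them \emph{edge vectors}.

\begin{lemma}\label{lem:extend}
Let $G$ be connected and $c\in\ZZ^{V(G)}$. Suppose that $G$ is an ordinary oriented graph and $\sum c_v=0$, or that $G$ is unbalanced and $\sum c_v$ is even. Then there is $\gamma\in\ZZ^{E(G)}$ with $\partial_v\gamma=c_v$ at undilated vertices and $\partial_v\gamma\equiv c_v \pmod 2$ at dilated vertices.
\end{lemma}

\begin{proof}
Using a spanning tree we may concentrate $c$ at any one vertex. This preserves the sum in the first case and its parity in the second. In the second case, choose the vertex to be dilated or on a negative cycle. A negative cycle carries a chain whose boundary is twice any given one of its vertices.
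\end{proof}

The linear relations among the edge vectors are spanned by the $\partial_v$ with $v$ undilated, and these have one dependency for each balanced component. Hence
\begin{equation}\label{eq:rank}
\rk L(G)=|E(G)|-\#\{\text{undilated vertices}\}+b(G).
\end{equation}
In particular, if $G$ is connected and unbalanced, then the vectors of a set $A$ of edges are linearly dependent if and only if $G-A$ has a balanced component.

We use three operations on signed graphs.
\begin{itemize}
\item \emph{Deleting} an edge $e$ gives the lattice $L(G)\cap\Ker x_e$.
\item \emph{Contracting} a connected subgraph $J$ produces a vertex, which is dilated exactly when $J$ is unbalanced. If $J$ is balanced, we first switch to make its edges positive. By Lemma~\ref{lem:extend}, the map $L(G)\to L(G/J)$ is surjective with kernel $L(J)$.
\item Let $d$ be a dilated vertex without loops and $w=\frac12\sum_{e\ni d}\pm x_e$. \emph{Undilating} $d$ along $w$ means declaring $d$ undilated with $\partial_d=2w$. This gives the lattice $L(G)\cap\Ker w$.
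\end{itemize}

\subsection{Pryms}

A principally polarised tropical abelian variety is the same as a lattice with a positive definite real quadratic form. The continuous Prym variety is given by the lattice $(1-\iota)H_1(\tilde G,\ZZ)$ with half of the integration pairing, see \cite{RZ1} or \cite[Section~2]{Zakharov}.

This lattice is $L(G)$. Indeed, $(1-\iota)\tilde\gamma$ reduces modulo $2$ to the image of the cycle $\tilde\gamma$ in $G$, so it is a flow. Conversely, if $\gamma$ is a flow, then the boundary of $\sum\gamma_e\tilde e$ is the pullback of a divisor of degree zero. Subtracting an invariant chain with this boundary gives a cycle $\tilde\gamma$ with $(1-\iota)\tilde\gamma=\gamma$. Writing $\ell_e$ for the edge lengths, we thus have
\[ \Prym(\tilde\Gamma/\Gamma)=\big(L(G),Q\big),\qquad Q=\sum_e\ell_e\,x_e^2 . \]

\subsection{Friedman--Smith cuts}

Let $G$ be connected. For a set $S$ of vertices, write $\bar S$ for its complement, $G[S]$ for the induced subgraph, and $\delta S$ for the set of edges between $S$ and $\bar S$.

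\begin{definition}
The cut $F=\delta S$ is a \emph{Friedman--Smith cut}, or \emph{FS cut}, if both of its sides $G[S]$ and $G[\bar S]$ are connected and unbalanced.
\end{definition}

Any cut $\delta S$ with an unbalanced connected subgraph on each side contains an FS cut. To see this, take an unbalanced component $S_0$ of $G[S]$, and then the edges leaving an unbalanced component of $G-S_0$. An FS cut of a graph obtained from $G$ by contracting or undilating is an FS cut of $G$. If $e$ is not a bridge, an FS cut of $G-e$ is an FS cut of $G$ with at most the edge $e$ removed.

Let $F=\delta S$ be an FS cut with $k$ edges. By Lemma~\ref{lem:extend}, the image of $L(G)\to\ZZ^F$ is the lattice of vectors with even sum. The kernel is $L(G[S])\oplus L(G[\bar S])$. Hence the $x_e$ with $e\in F$ are linearly independent, and their real span meets $L(G)^*$ in
\[ I_F=\Big\{\sum_{e\in F}a_ex_e \;:\; \text{all }a_e\in\ZZ\text{ or all }a_e\in\tfrac12+\ZZ\Big\}. \]
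The vectors $\frac12\sum_{e\in F}\pm x_e$ are the \emph{half-sums} of $F$. They are primitive in $L(G)^*$. Let $W_F$ be the set of the $2^{k-1}$ half-sums up to sign. Then
\begin{equation}\label{eq:halfsums}
\sum_{e\in F}x_e^2=2^{3-k}\sum_{w\in W_F}w^2 .
\end{equation}
The coefficients add up to $k$ on the left and to $4$ on the right.

\section{Decompositions of maximal mass}\label{sec:mass}

In this section $G$ is a connected signed graph, possibly balanced, and $L=L(G)$.

\begin{definition}
A \emph{decomposition} of $Q$ is a finitely supported function $\lambda:(L^*\setminus0)/\pm\to\RR_{\geq0}$ with $Q=\sum\lambda(y)y^2$. Its \emph{mass} is $|\lambda|=\sum\lambda(y)$. The \emph{edge decomposition} is $Q=\sum\ell_ex_e^2$, with zero terms omitted and equal terms collected.

A \emph{test form} is a positive semidefinite quadratic form $q$ on $L^*\otimes\RR$ with $q(y)\geq1$ for all $y\in L^*\setminus0$.
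\end{definition}

Test forms are positive definite by Minkowski's theorem. Any quadratic form $q$ on $L^*\otimes\RR$ defines a linear functional $\langle q,\cdot\rangle$ on the quadratic forms on $L$ by $\langle q,y^2\rangle=q(y)$. For a test form $q$ and a decomposition $\lambda$ we get
\begin{equation}\label{eq:duality}
|\lambda|\leq\langle q,Q\rangle=\sum_e\ell_e\,q(x_e).
\end{equation}

\subsection{Gluing test forms}

\begin{lemma}\label{lem:tight}
Let $q$ be a test form and $F$ an FS cut. Then $\sum_{e\in F}q(x_e)\geq4$, with equality if and only if $q=1$ on $W_F$. In that case the $x_e$ with $e\in F$ are pairwise orthogonal, and every $y\in I_F$ with $q(y)=1$ is a half-sum or one of the $\pm x_e$.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{eq:halfsums}. If $q(\frac12\sum\pm x_e)$ does not depend on the signs, then the cross terms vanish. So $q(\sum a_ex_e)=\sum a_e^2q(x_e)$, where the $q(x_e)$ are at least $1$ and add up to $4$. This gives the last statement.
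\end{proof}

\begin{lemma}\label{lem:glue}
Let $F$ be an FS cut and let $G_1$ and $G_2$ be obtained by contracting one or the other side. Let $(z_e)_{e\in F}$ be real numbers with sum $4$. Suppose that each $G_i$ has a test form $q_i$ with $q_i(x_e)\leq z_e$ for $e\in F$. Then $G$ has a test form which restricts to $q_i$ on $L(G_i)^*$.
\end{lemma}

\begin{proof}
The lattice $L$ is the fibre product of $L(G_1)$ and $L(G_2)$ over the even vectors in $\ZZ^F$. Dually, $L^*$ is the sum of $L(G_1)^*$ and $L(G_2)^*$, amalgamated along $I=I_F$. By Lemma~\ref{lem:tight}, both $q_i$ restrict to $\sum z_ea_e^2$ on $I$. Let $N_i$ be the orthogonal complement of $I$ in $L(G_i)^*\otimes\RR$, and let $q$ be the orthogonal sum of the forms on $I\otimes\RR$, $N_1$ and $N_2$.

Every $p\in I\otimes\RR$ has squared distance at most $\frac12$ from $I$. Indeed, let $s_e\in[0,\frac12]$ be the distance from its $e$-th coordinate to $\ZZ$. The squared distances from $p$ to the integral and to the half-integral points of $I$ add up to
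\[ \sum z_e\big(s_e^2+(\tfrac12-s_e)^2\big)\leq\tfrac14\sum z_e=1 . \]
Now let $y=y_1+y_2\neq0$ with $y_i\in L(G_i)^*$. If one $y_i$ lies in $I$, then $y$ lies in the other lattice and $q(y)\geq1$. Otherwise, translate $y_i$ by an element of $I$ so that its component in $I\otimes\RR$ has $q\leq\frac12$. The translate is non-zero, so its component in $N_i$ has $q\geq\frac12$. Adding the two contributions gives $q(y)\geq1$.
\end{proof}

\subsection{Covers without small cuts}

\begin{proposition}\label{prop:four}
If every FS cut of $G$ has at least four edges, then $G$ has a test form with $q(x_e)\leq1$ for all $e$.
\end{proposition}

\begin{proof}
We use induction on the number of edges and then on the number of dilated vertices.

\textbf{Case 1: some FS cut with four edges has an edge inside each side.} Apply the induction hypothesis to $G_1$ and $G_2$ and use Lemma~\ref{lem:glue}.

\textbf{Case 2: some FS cut $F$ with four edges has a side without edges.} This side is a single dilated vertex $d$. Let $w_1,\dots,w_4$ be the half-sums with signs $({+}{+}{+}{+})$, $({+}{+}{-}{-})$, $({+}{-}{+}{-})$ and $({+}{-}{-}{+})$. They are linearly independent and satisfy
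\begin{equation}\label{eq:triality}
w_1^2+w_2^2+w_3^2+w_4^2=\sum_{e\in F}x_e^2 .
\end{equation}
Undilate $d$ along $w_j$, apply the induction hypothesis, and pull back the resulting form from $L^*/\ZZ w_j$. We obtain a form $q_j$ with $q_j(w_j)=0$, with $q_j\geq1$ on $L^*\setminus\ZZ w_j$, and with $q_j(x_e)\leq1$ for all $e$. In particular $q_j(x_e)=1$ for $e\in F$, so $\sum_kq_j(w_k)=4$ by \eqref{eq:triality}.

The matrix with entries $M_{jj}=0$ and $M_{jk}=q_j(w_k)-1$ for $k\neq j$ is therefore stochastic. Let $p$ be a probability vector with $pM=p$, and put $q=\sum p_jq_j$. Then
\[ q(w_k)=\sum_{j\neq k}p_j(1+M_{jk})=(1-p_k)+p_k=1 . \]
We also have $q\geq1$ outside the lines $\ZZ w_k$, and $q(x_e)\leq1$ for all $e$.

\textbf{Case 3: every FS cut has at least five edges.} Suppose that $x_e\neq0$. Then $e$ is not a bridge, since a bridge is an FS cut or has a balanced side, and in the latter case its vector vanishes. We claim that some flow has $\gamma_e=1$. If $G-e$ is unbalanced, this follows from Lemma~\ref{lem:extend}. Otherwise, switch so that $G-e$ has only positive edges. Summing all $\partial_v$ shows that $e$ is positive too, and any cycle through $e$ will do. Hence $x_e$ is primitive.

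Let $x_1,\dots,x_N$ be the distinct non-zero edge vectors up to sign. If $N\leq1$, they generate $L^*$ and there is nothing to prove. Delete an edge with vector $x_j$ and apply the induction hypothesis. This gives a form $q_j$ on $L^*$ with
\begin{equation}\label{eq:qj}
q_j(x_j)=0,\qquad q_j\geq1\text{ on }L^*\setminus\ZZ x_j,\qquad q_j(x_e)\leq1\text{ for all }e.
\end{equation}
The form $q=\frac1{N-1}\sum q_j$ has the required properties.
\end{proof}

\begin{remark}
Identity \eqref{eq:triality} is the one by which the tetragonal construction preserves the polarisation in \cite[Section~4]{RS}. It shows that a cut with four edges gives several decompositions of the same mass.
\end{remark}

\begin{corollary}\label{cor:unique}
If every FS cut has at least four edges, then the edge decomposition has maximal mass. If every FS cut has at least five edges, then it is the only decomposition of maximal mass.
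\end{corollary}

\begin{proof}
The first claim follows from \eqref{eq:duality}. For the second, write the edge decomposition as $\sum_{j=1}^N\ell_jx_j^2$ and take forms $q_j$ as in \eqref{eq:qj}. Let $\lambda$ be a decomposition with $|\lambda|\geq\sum\ell_i$, and let $m_j$ be the mass it places on the multiples of $x_j$. Then
\[ |\lambda|-m_j\leq\langle q_j,Q\rangle\leq\sum_i\ell_i-\ell_j , \]
so $m_j\geq\ell_j$ for all $j$. Thus $\sum\lambda(y)y^2-\sum\ell_jx_j^2$ is a non-negative combination of squares. Since it vanishes, $\lambda$ is the edge decomposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
An isometry preserves masses. By Corollary~\ref{cor:unique} it therefore carries the edge decomposition of $\pi'$ to that of $\pi$. The converse is clear.
\end{proof}

\subsection{Arbitrary covers}

Consider the polyhedron
\[ P(G)=\Big\{z\in\RR^{E(G)} \;:\; z_e\geq1\text{ for all }e,\ \ \sum_{e\in F}z_e\geq4\text{ for all FS cuts }F\Big\}. \]

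\begin{proposition}\label{prop:weights}
For every $z\in P(G)$ there is a test form with $q(x_e)\leq z_e$ for all $e$.
\end{proposition}

\begin{proof}
We use induction on the number of edges. The set of $z$ for which the conclusion holds is convex and closed under increasing coordinates, so we may assume that $z$ is a vertex of $P(G)$. Call an FS cut \emph{tight} if its inequality is an equality. If a tight cut has an edge inside each side, we conclude by induction and Lemma~\ref{lem:glue}. So we assume that every tight cut consists of the edges at a dilated vertex without loops, and we call such a vertex tight as well.

Suppose first that $z$ is integral. Replace each edge $e$ by $z_e$ parallel copies with the same signs. In the resulting graph $G^+$ every FS cut has at least four edges, so Proposition~\ref{prop:four} gives a test form $q^+$. Adding up the copies defines a surjection $L(G^+)\to L$, so $q^+$ restricts to a test form on $L^*$. If $z_e>1$, then $e$ lies in a tight cut, because $z$ is a vertex. By Lemma~\ref{lem:tight} the vectors of the copies of $e$ are then orthogonal. As $x_e$ is their sum, we get $q^+(x_e)\leq z_e$ in all cases.

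Now suppose that the set $R$ of edges with $z_e\notin\ZZ$ is non-empty. Since $z$ is a vertex, the incidence matrix between the tight vertices and $R$ has rank $|R|$. So at least $|R|$ tight vertices meet $R$, and each of them meets at least two edges of $R$. It follows that $R$ is a disjoint union of cycles through tight vertices, and the rank condition forces these cycles to have odd length. Let $C$ be one of them. The values of $z$ on consecutive edges of $C$ add up to an integer. Hence they lie in $\frac12+\ZZ$, and $z_e\geq\frac32$ on $C$.

By induction, $G/C$ has a test form $q'$ with $q'(x_e)\leq z_e$ for $e\notin C$. All vertices of $C$ are dilated, so $L\otimes\RR=(L(G/C)\otimes\RR)\oplus\RR^{E(C)}$. Write $y\in L^*$ accordingly as $y'+\sum_{e\in C}a_ex_e$, and put
\[ q(y)=q'(y')+\sum_{e\in C}z_ea_e^2 . \]
We must show that $q(y)\geq1$ for $y\neq0$. The lattice $L$ contains $2L(G/C)\oplus2\ZZ^{E(C)}$ and the indicator vector of $C$. Therefore $2y'\in L(G/C)^*$, all $2a_e$ are integers, and $\sum a_e$ is an integer.

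If all $a_e$ vanish, then $y\in L(G/C)^*$, because $L\to L(G/C)$ is surjective, and we are done. Otherwise $\sum a_e^2\geq1$, unless exactly two coefficients $a_e$ and $a_f$ are non-zero and both are $\pm\frac12$. In this remaining case, if $y'\neq0$, then $q(y)\geq\frac14+\frac34$. If $y'=0$, then $\gamma_e\equiv\gamma_f\pmod2$ for every flow. By Lemma~\ref{lem:extend}, the graph $G-\{e,f\}$ must then be disconnected. Both of its components contain vertices of $C$, so $\{e,f\}$ is an FS cut and $q(y)=\frac14(z_e+z_f)\geq1$.
\end{proof}

A \emph{packing} assigns a number $t_F\geq0$ to every FS cut, in such a way that $r_e=\ell_e-\sum_{F\ni e}t_F\geq0$ for all $e$. Its \emph{support} consists of the cuts with $t_F>0$. By \eqref{eq:halfsums} a packing gives a decomposition
\begin{equation}\label{eq:packing}
Q=\sum_er_ex_e^2+\sum_F2^{3-|F|}\,t_F\sum_{w\in W_F}w^2 .
\end{equation}
Two cuts $\delta S$ and $\delta T$ \emph{cross} if the four \emph{corners} $S\cap T$, $S\cap\bar T$, $\bar S\cap\bar T$ and $\bar S\cap T$ are non-empty.

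\begin{proposition}\label{prop:packing}
There is a packing for which \eqref{eq:packing} has maximal mass among all decompositions of $Q$, and whose support consists of pairwise non-crossing cuts with at most three edges.
\end{proposition}

\begin{proof}
Edges with $x_e=0$ lie in no FS cut, and we may give them length zero. The mass of \eqref{eq:packing} is then $\sum r_e+4\sum t_F=\sum\ell_e+\sum(4-|F|)t_F$. By linear programming duality, its maximum over all packings equals the minimum of $\sum z_e\ell_e$ over $P(G)$. By Proposition~\ref{prop:weights} and \eqref{eq:duality}, no decomposition has larger mass.

Among the optimal packings choose one that minimises $\sum|F|t_F$ and, subject to this, minimises $\sum|S||\bar S|\,t_{\delta S}$. Cuts with four or more edges do not occur, since they could be dropped. Suppose that $F=\delta S$ and $F'=\delta T$ in the support cross. Call their corners $A,B,C,D$, in the order listed above.

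Suppose that two opposite corners, say $A$ and $C$, are unbalanced. Then $\delta A$ and $\delta C$ contain FS cuts $F_1$ and $F_2$, which together use each edge at most as often as $F$ and $F'$ do. Move a small weight from $F,F'$ to $F_1,F_2$. Optimality forces $F_1=\delta A$, $F_2=\delta C$ and $|F_1|+|F_2|=|F|+|F'|$. But then the second quantity being minimised decreases, a contradiction.

Otherwise two adjacent corners are balanced, and after renaming they are $A$ and $B$. Since $G[S]$ is unbalanced, at least two edges join $A$ to $B$. Since $G[\bar S]$ is connected, at least one edge joins $C$ to $D$. As $|F'|\leq3$, these three edges make up $F'$. Hence $F$ consists of edges from $A$ to $D$ and edges from $B$ to $C$, with at least one of each kind. By symmetry, assume that only one edge joins $A$ to $D$. Since $G[T]$ is unbalanced, so is $D$, and the two edges of $\delta D$ contain an FS cut $F_1$.

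If $|F|=3$, move a small weight $\varepsilon$ from each of $F$ and $F'$ to a single weight $\varepsilon$ on $F_1$. If $|F|=2$, then in the same way the two edges of $\delta C$ contain an FS cut $F_2$. In this case remove $\varepsilon$ from $F$ and $2\varepsilon$ from $F'$, and add $\varepsilon$ to each of $F_1$ and $F_2$. In both cases we obtain a packing with at least the same mass and smaller $\sum|F|t_F$, a contradiction.
\end{proof}

\section{The tropical Prym--Torelli theorem}\label{sec:torelli}

From now on $G$ is the signed graph of a cover as in Theorem~\ref{thm:main}, and $L=L(G)$. We write $X$ for the set of its edge vectors up to sign, and $A_v$ for the set of edges at a vertex $v$.

By (T3), the complement of at most three points contains a negative cycle, and this cycle has at least three vertices. By (T1), its component contains all remaining vertices except at most one. In particular, $G$ is 3-connected. Condition (T3) also shows that $G$ is the complete graph $K_6$ or has at least seven vertices. Hence $\rk L=|E(G)|-|V(G)|\geq4$.

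\subsection{Connectivity}

\begin{lemma}\label{lem:circuits}
Any two edge vectors of $G$ are linearly independent. A minimal dependent set $W$ of four edges is one of the following:
\begin{enumerate}[\upshape(a)]
\item the set of edges at a $4$-valent vertex;
\item the set of edges leaving a pair of adjacent trivalent vertices;
\item a matching such that $G-W$ is connected and balanced.
\end{enumerate}
In each case some vertex meets exactly one edge of $W$.
\end{lemma}

\begin{proof}
Let $A$ be a dependent set of at most four edges, so that $G-A$ has a balanced component. If $G-A$ is connected, then (T3) shows that $A$ is a matching with four edges. Otherwise $A$ contains a cut, and by (T2) one side of this cut is a forest. At least $s+2$ edges leave a component of this forest with $s$ vertices. So $A$ contains the edges leaving one vertex or two adjacent trivalent vertices. Such a set is dependent and has at least three elements.

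The last claim is clear in cases (a) and (c). If it failed in case (b), two vertices would separate the pair from the rest of the graph, contrary to (T1).
\end{proof}

We henceforth identify $X$ with $E(G)$. A subgraph $H\subset G$ is \emph{indecomposable} if there is no splitting $L(H)=M_1\oplus M_2$ with $M_1,M_2\neq0$ such that every $x\in X$ vanishes on $M_1$ or on $M_2$.

\begin{lemma}\label{lem:indec}
Let $H$ be obtained from $G$ by deleting at most two vertices, or at most two edges, or a set $W$ as in Lemma~\ref{lem:circuits}. Then $H$ is indecomposable.

Moreover, $G-v$ is $2$-connected and none of its edge vectors vanishes on $L(G-v)$. An edge of $G-u-v$ whose vector vanishes on $L(G-u-v)$ is the third edge at a trivalent vertex adjacent to $u$ and $v$.
\end{lemma}

\begin{proof}
Deleting a set of type (a) or (b) has the same effect on flows as deleting one or two vertices, so among the sets $W$ we need only consider type (c). Then $H$ is connected in all cases. It contains a cycle, by (T3) or, for type (c), because $\rk L\geq4$.

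We claim that only one block $B$ of $H$ contains a cycle. Otherwise some vertex $c$ divides the remaining vertices of $H$ into two sets $S$ and $S'$, each of size at least two, with no edge of $H$ between them. If vertices or at most two edges were deleted, this contradicts (T1). For type (c), condition (T1) shows that at least three edges of $W$ join $S$ to $S'$. Switch so that the negative edges of $G$ are exactly those of $W$, and then switch at every vertex of $S$. At most one negative edge remains in $G-c$, contrary to (T3).

Hence $L(H)=L(B)$. For type (c) the block $B$ is balanced. In the other cases, (T3) shows that $B$ remains unbalanced after deleting any vertex.

Partition the edges of $B$ into two non-empty sets, forming subgraphs $B_1$ and $B_2$ with $s$ common vertices. By \eqref{eq:rank},
\[ \rk L(B)-\rk L(B_1)-\rk L(B_2)=s-b(B_1)-b(B_2)+b(B). \]
As $B$ is 2-connected, each component of $B_1$ or $B_2$ contains at least two common vertices. So $s\geq b(B_1)+b(B_2)$. Equality holds only if all these components are balanced and are arranged in a ring, and then deleting a common vertex makes $B$ balanced. The right-hand side is therefore positive. This proves that $H$ is indecomposable. Taking $B_1$ to be a single edge shows that no edge vector of $B$ vanishes on $L(B)$.

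Since $G$ is 3-connected, $G-v$ is its own block. If $H=G-u-v$, a tree attached to $B$ at a vertex $c$ has only one further vertex, by (T1). The neighbours of that vertex in $G$ must be $u$, $v$ and $c$.
\end{proof}

The next lemma says, roughly, that $G-v$ cannot be mistaken for an ordinary graph.

\begin{lemma}\label{lem:tree}
Let $v$ be a vertex of $G$, and let $H$ be a signed graph, not necessarily connected, with an identification $L(H)=L(G-v)$. Suppose that every $x\in X$ is non-zero on the flows of at most one component of $H$, and that if this component is balanced, then $\pm x$ restricts to one of its edge vectors. Then every balanced component of $H$ is a tree.
\end{lemma}

\begin{proof}
Suppose that a balanced component $K$ contains a cycle. By Lemma~\ref{lem:indec} we have $L(K)=L(G-v)$, and every edge vector of $G-v$ is, up to sign, an edge vector of $K$.

Let $J$ be obtained from $G-v$ by suppressing bivalent vertices. It is unbalanced, and it has no loops because $G-v$ is 2-connected and is not a cycle. After subdividing and contracting edges of $K$, we may assume that $K$ and $J$ have the same edges and the same edge vectors. The edges to be contracted form a forest, because the edge vectors of $J$ span $L(K)^*\otimes\RR$.

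Let $u$ be a vertex of $J$. Since $J-u$ is connected and unbalanced, $\partial_u$ is the only relation among the edges at $u$, up to scaling. These edges therefore form a minimal cut of $K$. The flows on the two sides of this cut make up $L(J-u)=L(G-u-v)$, so by indecomposability one side is a tree. By the last part of Lemma~\ref{lem:indec}, no edge vector of $J-u$ vanishes on $L(J-u)$. So this tree is a single vertex $k(u)$, and $\partial_{k(u)}=\pm\partial_u$.

The relations $\partial_u$ are linearly independent, so the vertices $k(u)$ are distinct. They account for both ends of every edge, so they are all the vertices of $K$. But the vertex relations of a balanced graph are linearly dependent, a contradiction.
\end{proof}

\subsection{Recovering the cover from its edge vectors}

We write $y_f$ for the edge vectors of a second signed graph.

\begin{proposition}\label{prop:whitney}
Let $G'$ be a connected unbalanced signed graph with an identification $L(G')=L$, such that its non-zero edge vectors are, up to sign, exactly the elements of $X$. Then $G'$ is obtained from the signed graph $G$ by subdividing edges and attaching trees without dilated vertices, and the identification is the natural one.
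\end{proposition}

\begin{proof}
Suppose that $y_f$ is zero or agrees up to sign with the vector of another edge. Then no non-zero flow is supported on $f$, so contracting $f$ does not change the lattice. Repeating this, we reach a graph $G^\circ$ with the same edges and edge vectors as $G$.

Let $v$ be a vertex of $G$. Since $A_v$ is dependent, $G^\circ-A_v$ has a balanced component. It is a tree by Lemma~\ref{lem:tree}. Its edges have vectors that vanish on $L(G-v)$, so by Lemma~\ref{lem:indec} it has no edges. It is thus an undilated vertex $v^\circ$ whose edges all lie in $A_v$.

The relation $\partial_{v^\circ}$ is a non-zero multiple of $\partial_v$. The factor is $\pm1$, since otherwise all edges at $v^\circ$ would be loops, and $G^\circ$ would have only one vertex and one relation. The vertices $v^\circ$ are distinct and account for both ends of every edge. So after switching, $G^\circ=G$ as signed graphs.

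In particular $G^\circ$ has no dilated vertices. Hence $G'$ arises from $G$ by replacing each vertex $v$ with a tree without dilated vertices. An edge $f$ of this tree splits $A_v$ into two parts, and $y_f$ is a signed sum over either part. Now $y_f$ is zero or lies in $X$, and in the latter case it lies in $A_v$, because it vanishes on $L(G-v)$. As $\partial_v$ is the only relation among the edges of $A_v$, one of the two parts has at most one element. This proves the claim.
\end{proof}

\subsection{Excluding small cuts}

\begin{proposition}\label{prop:nocuts}
Let $G'$ be a connected unbalanced signed graph with positive edge lengths whose Prym variety is identified with $(L,Q)$. Then $G$ and $G'$ give the same edge decomposition of $Q$.
\end{proposition}

\begin{proof}
Take a packing on $G'$ as in Proposition~\ref{prop:packing} and let $\mathcal F$ be its support. By (T2), every FS cut of $G$ has at least five edges. So by Corollary~\ref{cor:unique}, the decomposition \eqref{eq:packing} for $G'$ is the edge decomposition of $G$. In particular,
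\begin{equation}\label{eq:X}
X=\{\pm y_f \;:\; r_f>0,\ y_f\neq0\}\ \cup\ \bigcup_{F\in\mathcal F}W_F .
\end{equation}
It suffices to show that $\mathcal F$ is empty.

\textbf{Step 1: every cut in $\mathcal F$ has a side without flows.} Let $F=\delta S\in\mathcal F$. Viewed as a set of edges of $G$, the set $W_F$ is one edge, two edges, or a minimal dependent set of four edges. We have
\[ L(G-W_F)=L(G'[S])\oplus L(G'[\bar S]). \]
No cut in $\mathcal F$ crosses $F$, so every vector in \eqref{eq:X} vanishes on one of the two summands. By Lemma~\ref{lem:indec}, one summand is zero. The other is not, since $\rk L\geq4$. We call the side without flows the \emph{small side} of $F$.

\textbf{Step 2: contracting the small sides.} Two small sides are nested or disjoint, because the cuts do not cross and a small side cannot contain a side with non-zero flows. Let $S_1,\dots,S_m$ be the maximal small sides and put $F_j=\delta S_j$. Contract each $G'[S_j]$ to a dilated vertex $d_j$. The resulting graph $G''$ still has lattice $L$.

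A vector in \eqref{eq:X} either belongs to an edge with no end in any $S_j$, or vanishes on some $L(G'[\bar S_j])$. In the second case it lies in $I_{F_j}$. By Proposition~\ref{prop:four} there is a test form equal to $1$ on $X$, and hence on $W_{F_j}$. Lemma~\ref{lem:tight} now shows that
\begin{equation}\label{eq:presentation}
\text{every $x\in X$ is, up to sign, an edge vector of $G''$ or a half-sum at some $d_j$.}
\end{equation}

Suppose that $F_j$ is a single edge $f$. Its other end is not one of the $d_i$, since the only minimal cut containing a bridge is the bridge itself. Replace $d_j$ and $f$ by a negative loop at this other end, with edge vector $y_f/2$. This changes neither the lattice nor the validity of \eqref{eq:presentation}. After these replacements every remaining $d_j$ has valence $2$ or $3$.

\textbf{Step 3: no $d_j$ remains.} Suppose that $d=d_1$ remains. By Lemma~\ref{lem:circuits} and the absence of multiple edges, there is a vertex $v$ of $G$ such that $A_v$ contains exactly one element $w$ of $W_{F_1}$. Choose a presentation as in \eqref{eq:presentation} for each element of $A_v$, presenting $w$ as a half-sum at $d$.

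We now impose the equations $x=0$ for $x\in A_v$ on $G''$. At each $d_j$ where some half-sum has been chosen, undilate along one of the chosen half-sums $w_j$. Since $|F_j|\leq3$, every other element of $W_{F_j}$ is congruent modulo $w_j$ to $\pm y_f$ for some $f\in F_j$. So all the remaining equations can be imposed by deleting edges. We obtain a signed graph $H$ with $L(H)=L(G-v)$.

The graph $H$ satisfies the hypothesis of Lemma~\ref{lem:tree}. Indeed, an element of $X$ restricts to zero, to an edge vector of $H$ up to sign, or to a half-sum at a vertex which is still dilated.

Let $K$ be the component of $H$ containing $d$. If $K$ were unbalanced, Lemma~\ref{lem:extend} would give a chain on $K$ with $\partial_d=2$ which satisfies the flow condition at all other vertices. This chain is a flow on $G''$ on which $w$ takes the value $\pm1$ and all other elements of $A_v$ vanish. That contradicts the relation $\partial_v=0$ in $G$.

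So $K$ is balanced, and by Lemma~\ref{lem:tree} it is a tree. Hence all $y_f$ with $f\in F_1$ vanish on $L(G-v)$, and so does all of $W_{F_1}$. By Lemma~\ref{lem:indec} this means $W_{F_1}\subset A_v$, contrary to the choice of $v$.

\textbf{Step 4: conclusion.} The edges of $G''$ are now the new loops and edges that lie in no cut of $\mathcal F$. The latter have $r_f>0$. By \eqref{eq:X} and \eqref{eq:presentation}, the non-zero edge vectors of $G''$ are therefore exactly the elements of $X$. By Proposition~\ref{prop:whitney}, the graph $G''$ has no loops. Hence $m=0$, and $\mathcal F$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G'$ be the signed graph of $\tilde\Gamma'\to\Gamma'$, and use the given isomorphism to identify its Prym variety with $(L,Q)$. By Propositions~\ref{prop:nocuts} and~\ref{prop:whitney}, the graph $G'$ is obtained from $G$ by subdividing edges and attaching trees, and it has no dilated vertices. So the second cover is free, and as $\Gamma'$ has no undilated leaves, no trees are attached.

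The two edge decompositions agree, so each subdivided edge has the same total length as the corresponding edge of $\Gamma$. We thus have an isomorphism of double covers which induces the given isomorphism of lattices.

For uniqueness, an automorphism of the cover that acts trivially on $L$ fixes every edge of $G$, by Lemma~\ref{lem:circuits}. It therefore fixes every vertex of $G$, so it is the identity or $\iota$. Since $\iota$ acts on $L$ by $-1$, it is the identity.
\end{proof}

\section{Examples}\label{sec:examples}

In this section we give two classes of covers to which Theorem~\ref{thm:main} applies, and then show that (T3) cannot be weakened.

\begin{example}\label{ex:trivalent}
Let $G$ be trivalent. If removing some points trivialises the cover, then so does removing the same number of edges. Indeed, put the removed vertices back one at a time, switching each so that at most one of its new edges is negative. So (T3) says that the cover cannot be trivialised by removing three edges.

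Similarly, a vertex in a separating set can be assigned to the side containing two of its three edges, and replaced by a point on the third edge. A failure of the separation condition in (T1) thus gives a cut of at most three edges with at least two vertices on each side. Both sides of such a cut contain cycles. A loop or a double edge also gives such a cut separating two cycles, unless $G$ has only two vertices. Hence (T1) holds whenever (T3) holds and no three edges separate two cycles.
\end{example}

\begin{example}
By Menger's theorem, every 5-connected simple graph satisfies (T1) and (T2). For instance, take the bipartite double cover of the complete graph $K_m$ with $m\geq6$. A negative triangle remains after removing any three points, so this cover is determined by its Prym variety for all edge lengths.
\end{example}

\begin{example}\label{ex:petersen}
Let $\tilde G$ be the graph of the dodecahedron and $\iota$ the antipodal map. The quotient $G$ is the Petersen graph, which satisfies (T1) and (T2). Since $\iota$ reverses the orientation of the sphere, the flows are the boundaries of the combinations of faces in which opposite faces have equal coefficients $s_1,\dots,s_6$. Hence
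\[ L=\ZZ^6/\ZZ(1,\dots,1),\qquad Q=\sum_{i<j}\ell_{ij}(s_i-s_j)^2 , \]
and the fifteen edges correspond to the pairs $i<j$. Any two edge vectors are linearly independent, so the cover is non-trivial over the complement of any two points.

Permuting the lengths by an element of $S_6$ does not change the isomorphism class of $(L,Q)$. On the other hand, the automorphisms of the cover act on $G$ through a group of order $60$. If the lengths are distinct, we get twelve non-isomorphic covers with the same Prym variety. They correspond to the twelve classical embeddings of the labelled graph $K_6$ in the projective plane. So ``three'' cannot be replaced by ``two'' in (T3).
\end{example}

\section{The tropical Prym--Torelli morphism in moduli}\label{sec:moduli}

Let $R_g^\trop$ be the moduli space of double covers of tropical curves of genus $g$, and let $R_g^\trop\to A_{g-1}^\trop$ be the Prym--Torelli morphism \cite{Capobianco}. A non-trivial free double cover of a trivalent graph of genus $g$ defines an open maximal cone of $R_g^\trop$.

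\begin{corollary}\label{cor:moduli}
Let $G$ be a cyclically $5$-edge-connected trivalent graph of genus $g$. Among the $2^g$ free double covers of $G$, all but at most $\sum_{i\leq3}\binom{3g-3}{i}$ have the following property: the fibre of the Prym--Torelli morphism through any point of the corresponding open cone is a single point. Such cones exist in every genus $g\geq13$.
\end{corollary}

\begin{proof}
By Example~\ref{ex:trivalent}, Theorem~\ref{thm:main} applies unless the cover can be represented with at most three negative edges. By the theorem, a second point of the fibre has an underlying graph of first Betti number $g$, so it carries no vertex genus and equals the first. Cyclically 5-edge-connected trivalent graphs exist in every genus $g\geq6$, and the stated sum is less than $2^g$ for $g\geq13$.
\end{proof}

In view of \cite{RS} and Donagi's conjecture, one might hope to replace (T2) by the condition that $\Gamma$ is not tetragonal. Theorem~\ref{thm:prism} shows that this is impossible. The example is a combinatorial analogue of the positive-dimensional fibres over bielliptic curves, see \cite{Naranjo}.

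\begin{proof}[Proof of Theorem~\ref{thm:prism}]
Put $N=g-1$, an even number at least $8$. Let $G$ be the prism with vertices $a_i$ and $b_i$ for $i\in\ZZ/N$, \emph{rails} $e_i=a_{i-1}a_i$ and $f_i=b_{i-1}b_i$, and \emph{rungs} $a_ib_i$. Make the rungs with odd index negative and all other edges positive. There are $N/2\geq4$ disjoint negative squares, so (T3) holds.

A cut with at most four edges that separates two cycles must meet both cycles of rails, since otherwise it would contain all the rungs. It is therefore of the form $\{e_i,f_i,e_j,f_j\}$. In particular no three edges separate two cycles, and (T1) holds by Example~\ref{ex:trivalent}.

Orient the rails cyclically, and put $s_i=x_{e_i}+x_{f_i}$ and $d_i=x_{e_i}-x_{f_i}$. The vertex relations give $s_i=s_{i+1}$ for even $i$ and $d_i=d_{i+1}$ for odd $i$. Hence
\[ \sum_i(-1)^i\big(x_{e_i}^2+x_{f_i}^2\big)=\tfrac12\sum_i(-1)^i\big(s_i^2+d_i^2\big)=0 . \]
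So adding $(-1)^it$ to the lengths of $e_i$ and $f_i$, for all $i$ and small $t$, does not change $Q$. As $G$ has finitely many automorphisms, this gives a positive-dimensional fibre through every point of the open cone.

Now let $N\geq22$, and suppose that $\phi:\Gamma^+\to K$ is a harmonic morphism of degree $4$, where $K$ is a tree and $\Gamma^+$ is $\Gamma$ with trees attached. We show that $e_i$ and $f_i$ have the same length for some $i$, which fails for general lengths.

Call an edge of $K$ \emph{central} if there is a cycle of $\Gamma$ over each of its two sides. If no edge were central, the fibre over some vertex of $K$ would meet every cycle. This is impossible, since a fibre has at most four points and there are more than four disjoint squares. So the central edges form a non-empty subtree $K_0$.

The fibre over an interior point of a central edge separates two cycles. It therefore consists of one point on each of $e_i,f_i,e_j,f_j$ for some $i\neq j$, and $\phi$ has slope one at these points. By harmonicity, a point over a vertex $u$ of $K_0$ has a rail direction over every edge of $K_0$ at $u$. Hence $K_0$ is a path, and the preimage of its interior consists of four arcs in the rails, each mapped isometrically.

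The rest of the rails lies in the two parts of $\Gamma$ that are over or beyond the two ends of $K_0$. Each part is a segment of the prism, all of whose cycles meet the fibre over the end. It thus contains at most four disjoint squares and at most nine rungs, and it meets $e_i\cup f_i$ for at most ten values of $i$. As $N\geq22$, there is an $i$ such that $e_i$ and $f_i$ both lie over the interior of $K_0$. They map isometrically onto the same interval, so they have the same length.
\end{proof}

Theorem~\ref{thm:main} does not describe every fibre. For covers with a Friedman--Smith cut of four edges, both the tetragonal construction and the deformation above contribute, and we do not know a complete list of moves that generate the fibres there.

\begin{thebibliography}{CGHL17}

\bibitem[AB12]{AB} V.~Alexeev and A.~Brunyate, \emph{Extending the Torelli map to toroidal compactifications of Siegel space}, Invent. Math. 188 (2012), 175--196.

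\bibitem[BFS20]{BFS} N.~Bowler, D.~Funk and D.~Slilaty, \emph{Describing quasi-graphic matroids}, European J. Combin. 85 (2020); arXiv:1808.00489.

\bibitem[Cap26]{Capobianco} G.~Capobianco, \emph{Continuity of the tropical Prym--Torelli map}, arXiv:2608.21625.

\bibitem[CV10]{CV} L.~Caporaso and F.~Viviani, \emph{Torelli theorem for graphs and tropical curves}, Duke Math. J. 153 (2010), 129--171.

\bibitem[CGHL17]{CGHL} S.~Casalaina-Martin, S.~Grushevsky, K.~Hulek and R.~Laza, \emph{Extending the Prym map to toroidal compactifications of the moduli space of abelian varieties}, J. Eur. Math. Soc. 19 (2017), 659--723.

\bibitem[Don81]{Donagi} R.~Donagi, \emph{The tetragonal construction}, Bull. Amer. Math. Soc. 4 (1981), 181--185.

\bibitem[FS82]{FS82} R.~Friedman and R.~Smith, \emph{The generic Torelli theorem for the Prym map}, Invent. Math. 67 (1982), 473--490.

\bibitem[FS86]{FS86} R.~Friedman and R.~Smith, \emph{Degenerations of Prym varieties and intersections of three quadrics}, Invent. Math. 85 (1986), 615--635.

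\bibitem[JL18]{JL} D.~Jensen and Y.~Len, \emph{Tropicalization of theta characteristics, double covers, and Prym varieties}, Selecta Math. 24 (2018), 1391--1410.

\bibitem[Kan83]{Kanev} V.~Kanev, \emph{The global Torelli theorem for Prym varieties at a generic point}, Math. USSR-Izv. 20 (1983), 235--257.

\bibitem[MV12]{MV} M.~Melo and F.~Viviani, \emph{Comparing perfect and 2nd Voronoi decompositions: the matroidal locus}, Math. Ann. 354 (2012), 1521--1554.

\bibitem[Nar96]{Naranjo} J.-C.~Naranjo, \emph{The positive-dimensional fibres of the Prym map}, Pacific J. Math. 172 (1996), 223--226.

\bibitem[RS25]{RS} F.~R\"ohrle and T.~Saillez, \emph{Tropical Donagi theorem}, arXiv:2507.05987.

\bibitem[RZ22]{RZ1} F.~R\"ohrle and D.~Zakharov, \emph{The tropical $n$-gonal construction}, arXiv:2210.02267.

\bibitem[RZ23]{RZ2} F.~R\"ohrle and D.~Zakharov, \emph{A matroidal perspective on the tropical Prym variety}, arXiv:2311.09872.

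\bibitem[Ver04]{Verra} A.~Verra, \emph{The Prym map has degree two on plane sextics}, in: The Fano Conference, Univ. Torino, 2004, 735--759.

\bibitem[Vol02]{Vologodsky} V.~Vologodsky, \emph{The locus of indeterminacy of the Prym map}, J. Reine Angew. Math. 553 (2002), 117--124.

\bibitem[Zak26]{Zakharov} D.~Zakharov, \emph{Resolution of the Prym map in genus 4}, arXiv:2607.18134.

\bibitem[Zas82]{Zaslavsky} T.~Zaslavsky, \emph{Signed graphs}, Discrete Appl. Math. 4 (1982), 47--74.

\end{thebibliography}

\end{document}
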